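\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\BB}{\mathcal B}
\newcommand{\A}{\mathrm A}
\newcommand{\Sy}{\mathrm S}
\newcommand{\D}{\mathrm D}
\newcommand{\M}{\mathrm M}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Biregular dihedral subgroups]{A short proof of the classification of quasiprimitive groups with a biregular dihedral subgroup}
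\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pan, Yin and Zhou determined the quasiprimitive permutation groups in which some dihedral subgroup is semiregular with two orbits. Their proof combines several classifications of primitive groups with computer calculations. We give a short proof that needs only one classification of primitive groups, a general theorem on element orders, and no further machine computation. The primitive and imprimitive groups are treated together, by counting the blocks fixed by a reflection.
\end{abstract}

\keywords{quasiprimitive group, biregular subgroup, dihedral group, involution}
\maketitle

\section{Introduction}

All groups in this paper are finite. A permutation group is \emph{semiregular} when none of its nonidentity elements fixes a point, and \emph{biregular} when, in addition, it has two orbits. A transitive group is \emph{quasiprimitive} when its only intransitive normal subgroup is the trivial one. Primitive groups have this property. We write $\D_{2n}$ for the dihedral group of order $2n$, so that $\D_4=\ZZ_2^2$, and $\SO^\pm_{2c}(2)$ for the full isometry group of a nondegenerate quadratic form on $\FF_2^{2c}$.

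A cyclic or dihedral subgroup with few orbits is a strong restriction on a primitive group, as Burnside \cite{Burnside}, Schur \cite{Schur} and Wielandt \cite{Wielandt} showed. The classification of finite simple groups later led to explicit lists. These are due to Jones \cite{Jones} and Li \cite{Li03} for regular cyclic subgroups, to Li \cite{Li06} for regular dihedral subgroups, and to M\"uller \cite{Muller} for elements with two cycles. Guest, Morris, Praeger and Spiga \cite{GMPS} described the primitive groups having an element of order at least a quarter of the degree, and went on to treat elements with at most four cycles \cite{GMPSaff,GMPS4}. Building on these lists, Pan, Yin and Zhou obtained the following result \cite[Theorem~1.1]{PYZ}.

\begin{theorem}\label{main}
Suppose that a quasiprimitive group $G$ on $\Omega$ has a biregular subgroup $H\cong\D_{2n}$, where $n\ge2$, and let $\alpha\in\Omega$.
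\begin{itemize}
\item[(1)] If $G$ is primitive, then it is one of the following:
\begin{itemize}
\item[(i)] an affine group, namely $\AGL_1(8)$, $\mathrm{A\Gamma L}_1(8)$ or $\AGL_3(2)$ with $H\cong\D_4$; or $\ZZ_2^4{:}\SO_4^+(2)$, $\ZZ_2^4{:}\SO_4^-(2)$, $\ZZ_2^4{:}\Sy_6$ or $\AGL_4(2)$ with $H\cong\D_8$; or $\AGL_5(2)$ with $H\cong\D_{16}$;
\item[(ii)] a group with socle $\A_{4n}$, on $4n$ points;
\item[(iii)] a group with socle $\PSL_2(q)$, on the projective line, with $q\equiv3\pmod4$;
\item[(iv)] $\M_{12}$, on $12$ points;
\item[(v)] $\M_{24}$, on $24$ points.
\end{itemize}
\item[(2)] If $G$ is imprimitive, then $(G,H,G_\alpha)$ is one of the following:
\begin{itemize}
\item[(i)] $(\A_5,\D_{10},\ZZ_3)$, $(\Sy_5,\D_{10},\Sy_3)$ or $(\Sy_5,\D_{10},\ZZ_6)$;
\item[(ii)] $\bigl(\PSL_2(q).f,\ \D_{q+1},\ (\ZZ_p^e{:}\ZZ_{(q-1)/4}).f\bigr)$, with $q=p^e\equiv5\pmod8$, $p$ prime and $f\mid e$.
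\end{itemize}
\end{itemize}
\end{theorem}

The second triple of (2)(i) is misprinted in \cite{PYZ} as $(\Sy_5,\D_{10},\ZZ_3)$, which would have degree $40$. The stabilizer $\Sy_3$ belongs to the action on ordered pairs, and it is the one used in Section~5 of that paper. The theorem is applied there to arc-transitive graphs; we do not revisit that application.

The proof in \cite{PYZ} reads the primitive candidates from the tables of \cite{GMPSaff,GMPS4} and tests many of them in \textsc{Magma}. The imprimitive groups are split into four cases, which call in turn on \cite{GMPS4}, \cite{Muller}, \cite{Li06} and \cite{Jones,Li03}. A further computer-assisted lemma on Singer cycles deals with the linear groups.

The proof below uses none of those results. Its starting point is the theorem on element orders in \cite{GMPS}, on which \cite{GMPS4} itself rests. That theorem depends on the classification of finite simple groups, and says nothing about cycle types, dihedral subgroups or imprimitive groups. Beyond it, we need McLaughlin's theorem on transvections in dimension~$4$ and standard data on small simple groups. The main observation is that a reflection of $H$ fixes at most four blocks of a maximal block system, whereas involutions in the candidate groups usually fix more. For projective groups this forces the reflections to be linear, and a short calculation in a finite field then excludes every dimension above two.

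Two steps come from \cite{PYZ}. The bound on the block size in Lemma~\ref{blocks}(a) condenses an argument given there, which adapts \cite[Lemma~3.1]{DGJ}. In Lemma~\ref{line}, the determination of $G\cap\PGL_2(q)$ and of $q$ modulo $8$ also follows \cite{PYZ}. The use of invariant subspaces to count cycles, in Lemma~\ref{space}, appears in \cite{GMPS4}.

\section{Preliminaries}

\subsection{Two known results}

We begin with \cite[Theorem~1.3]{GMPS}, in a weakened form.

\begin{theorem}\label{orders}
Let $G$ be a primitive group of degree $m$ with an element of order at least $m/4$. Then one of the following holds:
\begin{itemize}
\item[(a)] $\soc(G)$ is abelian;
\item[(b)] $G\le\Sy_v\wr\Sy_\ell$ in product action, where $m=v^\ell$, $v\ge5$ and $\ell\ge2$;
\item[(c)] $\soc(G)=\A_5\times\A_5$, acting on $\A_5$ by left and right multiplication;
\item[(d)] $\soc(G)=\A_c$, acting on the $j$-subsets of $\{1,\dots,c\}$, where $1\le j<c/2$;
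\item[(e)] $\soc(G)=\PSL_d(q)$, acting (up to duality) on the points of $\PG(d-1,q)$;
\item[(f)] $\soc(G)$ is one of the simple groups $T$ in Table~\ref{small}.
\end{itemize}
\end{theorem}

In Table~\ref{small}, $\mu$ is the largest element order in $\Aut(T)$. The column headed $m$ gives the degrees $m\le4\mu$ of the primitive groups with socle $T$, leaving out those that are permutation isomorphic to a group in (d) or (e). These data, and the other facts about individual small groups used below, are in the Atlas \cite{Atlas}; for $\PSL_2(49)$ see \cite[Tables~8.1 and 8.2]{BHR} and \cite[Section~2]{GMPS}. A degree is printed in bold if $\Aut(T)$ has an element of order $m/\gcd(m,4)$.

\begin{table}[ht]
\caption{The small socles}\label{small}
\footnotesize
\[
\begin{array}{lll|lll|lll}
\hline
T&\mu&m&T&\mu&m&T&\mu&m\\
\hline
\A_5&6&\text{none}&\PSL_2(7)&8&21,\mathbf{28}&\PSU_3(3)&12&\mathbf{28},36\\
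\A_6&10&36&\PSL_2(8)&9&\mathbf{28},\mathbf{36}&\PSU_3(5)&30&50\\
\A_7&12&15&\PSL_2(11)&12&\mathbf{11}&\PSU_4(3)&28&\mathbf{112}\\
\A_8&15&35&\PSL_2(16)&17&\mathbf{68}&\PSp_4(3)&12&27,\mathbf{36},\mathbf{40},45\\
\A_9&20&\text{none}&\PSL_2(19)&20&57&\Symp_6(2)&15&\mathbf{28},\mathbf{36}\\
\M_{11}&11&\mathbf{11},\mathbf{12}&\PSL_2(25)&26&65&\Symp_8(2)&30&\mathbf{120}\\
\M_{12}&12&\mathbf{12}&\PSL_2(49)&50&175&\Omega_8^+(2)&30&\mathbf{120}\\
\M_{22}&14&\mathbf{22}&\PSL_3(3)&13&\mathbf{52}&\Omega_8^-(2)&30&119\\
\M_{23}&23&\mathbf{23}&\PSL_3(4)&21&\mathbf{56}&\mathrm{HS}&30&100\\
\M_{24}&23&\mathbf{24}&\PSL_4(3)&40&117,130&&&\\
\hline
\end{array}
\]
\end{table}

\begin{remark}
We have added $\Omega_8^\pm(2)$ to the socles listed in the arXiv version of \cite{GMPS}. They are borderline cases: $\SO_8^\pm(2)$ contains $\ZZ_2\times\Symp_6(2)$, and hence an element of order $30$. The groups $\SO_{2c}^\pm(2)<\Symp_{2c}(2)$ with $c\ge5$ are not affected, since their element orders are at most $2^{c+1}$ by \cite[Section~2]{GMPS} and their degrees exceed $2^{2c-2}$.

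The table also includes $\PGL_2(7)$ of degree $28$ and $\PSL_3(3).2$ of degree $52$. Each has an element with four equal cycles, but neither is among the candidates tested in \cite{PYZ}. We shall see that none of these additions gives an example.
\end{remark}

A \emph{transvection} of a vector space over $\FF_2$ is an invertible linear map $s$ such that $s+1$ has rank one. We need the four-dimensional case of McLaughlin's theorem \cite{McL}.

\begin{theorem}\label{transv}
An irreducible subgroup of $\GL_4(2)$ generated by transvections is conjugate to $\GL_4(2)$, $\Symp_4(2)\cong\Sy_6$ or $\SO_4^-(2)\cong\Sy_5$.
\end{theorem}

These three groups are self-normalizing in $\GL_4(2)$, because each of the last two determines the form that it preserves.

\subsection{Two lemmas on fixed points}

From now on $G$ and $H$ are as in Theorem~\ref{main}. Write $H=\langle a\rangle{:}\langle b\rangle$, where $a$ has order $n$, $b^2=1$ and $a^b=a^{-1}$. The elements of $H\setminus\langle a\rangle$ will be called \emph{reflections}. They are involutions, and they generate $H$.

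Among the $G$-invariant partitions of $\Omega$ with at least two blocks, choose $\BB$ with blocks as large as possible. Let it have $m$ blocks of size $k$, so that
\[
mk=4n,
\]
and $k=1$ exactly when $G$ is primitive. The action of $G$ on $\BB$ is primitive. It is also faithful, since its kernel is an intransitive normal subgroup.

\begin{lemma}\label{blocks}
Let $B\in\BB$ and $\alpha\in B$.
\begin{itemize}
\item[(a)] $k\in\{1,2,4\}$. In particular $n$ divides $m$.
\item[(b)] The length of each cycle of $a$ on $\BB$ is an integer multiple of $m/4$.
\item[(c)] A reflection fixes at most four blocks. It fixes at most two if $k=4$ or $n$ is odd, and none if $k=1$.
\item[(d)] If $1\ne N\trianglelefteq G$, then $|N_B:N_\alpha|=k$. In particular $k=1$ if $N_B$ is a nonabelian simple group.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The orbits of $H_B$ on $B$ are the nonempty intersections of $B$ with the two $H$-orbits, and each has size $|H_B|$. If some block meets both $H$-orbits, then $H$ is transitive on $\BB$ and all the block stabilizers in $H$ have order $k/2$. Otherwise they all have order $k$. Call this common order $s$. Each block stabilizer meets $\langle a\rangle$ in a group of order $s$ or $s/2$, so it contains the unique subgroup of $\langle a\rangle$ of order $s/\gcd(s,2)$. As $H$ is faithful on $\BB$, we get $s\le2$.

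(b) The union of the blocks in a cycle is $\langle a\rangle$-invariant, so its size is a multiple of $n=km/4$.

(c) Suppose that a reflection $t$ fixes a block $C$. Then $k\ge2$, and $H_C=\langle t\rangle$ because $s\le2$. Hence $C$ lies in a cycle of $a$ of length $n$, and there are at most $m/n=4/k$ such cycles. Since $t$ sends $C^{a^i}$ to $C^{a^{-i}}$, it fixes $\gcd(n,2)$ blocks of this cycle. Thus it fixes at most $4\gcd(n,2)/k$ blocks in all.

(d) The group $N$ is transitive on $\Omega$, so $N_B$ is transitive on $B$. A nonabelian simple group has no subgroup of index $2$ or $4$.
\end{proof}

We shall compare part (c) with the following familiar description of involutory collineations.

\begin{lemma}\label{invol}
Let $t\in\PGaL_d(q)$ be an involution, acting on the points of $\PG(d-1,q)$.
\begin{itemize}
\item[(a)] If $t\notin\PGL_d(q)$, then $t$ fixes at least $2^d-1$ points.
\item[(b)] If $d\ge3$ and $t$ fixes a point, then it fixes at least three, and at least five if $q$ is odd.
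\item[(c)] If $t$ fixes no point, then $q$ is odd and $d$ is even, and for each nonsquare $\nu\in\FF_q$ there is a linear map $x$ inducing $t$ with $x^2=\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t$ be induced by a semilinear map $x$ of $V=\FF_q^d$. Then $x^2$ is a scalar $\lambda$.

If $x$ is not linear, then $q=q_0^2$, and $\lambda\in\FF_{q_0}$ because $x$ commutes with $x^2$. The norm onto $\FF_{q_0}$ is surjective, so we may rescale $x$ to get $x^2=1$. By Galois descent, $V$ has a basis of vectors fixed by $x$. So $t$ fixes at least $(q_0^d-1)/(q_0-1)\ge2^d-1$ points.

If $x$ is linear and $\lambda$ is a square, we may again assume that $x^2=1$. Then $(x-1)(x+1)=0$, so $x$ has an eigenspace of dimension at least $d/2$. For $d\ge3$ this gives at least $q+1$ fixed points, and for odd $q$ the second eigenspace gives another.

If $x$ is linear and $\lambda$ is a nonsquare, then $q$ is odd and $t$ fixes no point. Also $V$ is a vector space over $\FF_q[x]\cong\FF_{q^2}$, so $d$ is even. Rescaling $x$ turns $\lambda$ into any given nonsquare.
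\end{proof}

\section{Proof of Theorem~\ref{main}}

Since $a$ has order $n\ge m/4$, Theorem~\ref{orders} applies to the action of $G$ on $\BB$. We take its cases in order. Put $T=\soc(G)$, and let $B$ be the block containing $\alpha$.

\begin{lemma}\label{affine}
In case {\rm(a)} of Theorem~\ref{orders}, part {\rm(1)(i)} of Theorem~\ref{main} holds.
\end{lemma}

\begin{proof}
The abelian group $T$ is regular on both $\Omega$ and $\BB$. So $k=1$, $4n=2^d$ with $d\ge3$, and $G=V{:}G_0$, where $V=\FF_2^d$ and $G_0\le\GL(V)$ is irreducible. Regard $a$ as an element of $\GL_{d+1}(2)$. Then $a-1$ is nilpotent and $(a-1)^{n/2}=a^{n/2}-1\ne0$. Hence $2^{d-3}=n/2\le d$, and so $d\le5$.

The irreducible maximal subgroups of $\GL_3(2)$ and $\GL_5(2)$ are $\ZZ_7{:}\ZZ_3$ and $\ZZ_{31}{:}\ZZ_5$, respectively. For $d=3$ this gives the three groups listed. For $d\ge4$ the group $H$ is nonabelian, so some reflection $v\mapsto vs+u$ has $s\ne1$. Thus $|G_0|$ is even, and for $d=5$ we get $G_0=\GL_5(2)$.

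Let $d=4$. Since this reflection is an involution, $\ker(s+1)$ contains both $u$ and the image of $s+1$. Since it has no fixed point, $u$ is not in that image. So $s+1$ has rank one, and the normal subgroup $L$ of $G_0$ generated by its transvections is nontrivial. If $L$ is irreducible, then $G_0=L$ is one of the groups in Theorem~\ref{transv}. Otherwise Clifford's theorem gives $V=V_1\oplus V_2$, where the $V_i$ are irreducible $L$-modules of dimension $2$. Each transvection in $L$ is trivial on one summand. So $L=L_1\times L_2$, where $L_i\le\GL(V_i)$ is irreducible and generated by involutions, whence $L_i=\GL(V_i)$. Now $V_1$ and $V_2$ are the only proper nonzero $L$-submodules, and $G_0$ must interchange them. Therefore $G_0=\GL_2(2)\wr\Sy_2=\SO_4^+(2)$.
\end{proof}

\begin{lemma}\label{product}
Cases {\rm(b)} and {\rm(c)} of Theorem~\ref{orders} do not occur.
\end{lemma}

\begin{proof}
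Consider case (b). Let $r$ be a prime divisor of $v$, write $w_r$ for the $r$-part of an integer $w$, and let $x$ generate the Sylow $r$-subgroup of $\langle a\rangle$. By Lemma~\ref{blocks}(b), every cycle of $x$ on $\BB$ has length at least $v_r^\ell/4_r$. The image of $x$ in $\Sy_\ell$ has order $u$, a power of $r$, so $u\le\ell$. Each coordinate of $x^u$ is an $r$-element of $\Sy_v$, and so has a cycle whose length divides $v_r$. Hence $x^{uv_r}$ fixes a point of $\BB$, and
\[
v_r^{\ell-1}\le4_r\,u\le4_r\,\ell .
\]
This is impossible for odd $r$. So $v$ is a power of $2$ with $v\ge8$, and the inequality gives $v=8$ and $u=\ell=2$. Thus $a$ interchanges the two coordinates, and so does one of the reflections $b$ and $ba$. Being an involution, this reflection has the form $(\gamma,\delta)\mapsto(\delta^g,\gamma^{g^{-1}})$ with $g\in\Sy_8$. It fixes eight points of $\BB$, contrary to Lemma~\ref{blocks}(c).

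In case (c) we have $T_B\cong\A_5$, so $k=1$ and $n=15$. As $|G:T|$ divides $4$, the element $a$ lies in $T$, and its components have orders $3$ and $5$. Since $b$ inverts $a$, it does not interchange the factors of $T$. So $b$ acts on $\A_5$ as $g\mapsto x^{-1}gy$, where $x,y\in\Sy_5$ are involutions of the same sign. One of them inverts a $5$-cycle, so both are even. They are therefore conjugate in $\A_5$, and $b$ has a fixed point, a contradiction.
\end{proof}

\begin{lemma}\label{alt}
In case {\rm(d)} of Theorem~\ref{orders}, part {\rm(1)(ii)} or {\rm(2)(i)} of Theorem~\ref{main} holds.
\end{lemma}

\begin{proof}
Here $G\le\Sy_c$. If $c=5$, then $5$ divides $m$ and hence $n$, so $n=5$ and $|\Omega|=20$. Thus $k>1$, and $|G_\alpha|$ is $3$ or $6$ according as $G$ is $\A_5$ or $\Sy_5$. This is (2)(i). If $c\ge6$ and $j=1$, then $T_B=\A_{c-1}$ is simple, so $k=1$ and (1)(ii) holds.

Suppose that $c\ge6$ and $j\ge2$. Form a $j$-subset from whole cycles of $a$ on $\{1,\dots,c\}$ and part of at most one further cycle. It has at most $c$ images under $\langle a\rangle$, so $\binom cj\le4c$ by Lemma~\ref{blocks}(b). Hence $j=2$ and $c\le9$. Every involution fixes a $2$-subset, so $k>1$ and $n$ is $m/2$ or $m$. For $c=6,7,8,9$ this requires an element of $\Sy_c$ of order $15,21,14,18$, respectively, and there is none.
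\end{proof}

Case (e) is covered by the next two lemmas. The first makes no assumption about the socle.

\begin{lemma}\label{space}
If $\BB$ is the point set of $\PG(d-1,q)$ and $G\le\PGaL_d(q)$, then $d=2$.
\end{lemma}

\begin{proof}
Suppose that $d\ge3$. If $k=2$, then $m=2n$ is even, so $q$ is odd. Hence, whatever the value of $k$, Lemmas~\ref{blocks}(c) and~\ref{invol}(b) show that no reflection fixes a point of $\BB$. By Lemma~\ref{invol}(c), $q$ is odd, $d$ is even, and $b$ and $ba$ are induced by linear maps $x$ and $y$ whose squares are the same scalar. Then $z=x^{-1}y$ induces $a$, and $x^{-1}zx=y^{-1}x=z^{-1}$. Put $Q=q^{d/2}$. As $d\ge4$ and $q\ge3$,
\begin{equation}\label{eq}
m=(Q+1)\,\frac{Q-1}{q-1}\ge4(Q+1).
\end{equation}

Since $n$ divides $m$, the order of $z$ is prime to $q$. If $z$ were reducible, Maschke's theorem would give a nonzero invariant subspace of dimension at most $d/2$. This subspace would contain at most $m/(Q+1)<m/4$ points, contrary to Lemma~\ref{blocks}(b). So $\FF_q[z]$ is a field of order $Q^2$, and conjugation by $x$ is its automorphism of order $2$. Thus $z^Q=z^{-1}$, and $z^{(Q+1)/2}=\pm1$. It follows that $m\le4n\le2(Q+1)$, contradicting \eqref{eq}.
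\end{proof}

The action of $\PSL_2(4)=\A_5$ on five points was dealt with in Lemma~\ref{alt}.

\begin{lemma}\label{line}
If $T=\PSL_2(q)$ with $q=p^e\ge5$, and $\BB$ is the projective line, then part {\rm(1)(iii)} or {\rm(2)(ii)} of Theorem~\ref{main} holds.
\end{lemma}

\begin{proof}
If $k=1$, then $q+1=4n$ and (1)(iii) holds. Let $k\in\{2,4\}$, and let $U\cong\ZZ_p^e$ be the normal Sylow $p$-subgroup of $T_B$.

Suppose that $q$ is even. Every nontrivial normal subgroup of $T_B=U{:}\ZZ_{q-1}$ contains $U$, and so has odd index. As $T_B$ is transitive on the set $B$ of even size, it is faithful on $B$. This is absurd, since $|T_B|\ge56$.

So $q$ is odd. The orbits of $U$ on $B$ have equal odd length, so $U\le T_\alpha$. Put $L=G\cap\PGL_2(q)$. The group $L_\alpha/U$ has even index $k$ in the cyclic group $L_B/U$, so it consists of squares. As $|L:T|\le2$, we get $L_\alpha\le T$, and therefore $L=TL_\alpha=T$. Moreover $k$ divides $|T_B/U|=(q-1)/2$, so $q\equiv1\pmod4$.

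Now either $k=4$, or $k=2$ and $n=(q+1)/2$ is odd. By Lemmas~\ref{blocks}(c) and~\ref{invol}(a), all reflections lie in $\PGL_2(q)$, so $H\le L=T$. Since $T$ has no element of order $q+1$, we have $k=2$, $H\cong\D_{q+1}$ and $T_\alpha=U{:}\ZZ_{(q-1)/4}$. All involutions of $T$ are conjugate to $b$, which fixes no point of $\Omega$. Hence $|T_\alpha|$ is odd, that is, $q\equiv5\pmod8$. Finally $G_\alpha/T_\alpha\cong G/T=G/L$ embeds in $\PGaL_2(q)/\PGL_2(q)\cong\ZZ_e$, and (2)(ii) holds.
\end{proof}

\begin{lemma}\label{rest}
If case {\rm(f)} of Theorem~\ref{orders} holds, but cases {\rm(d)} and {\rm(e)} do not, then part {\rm(1)(iv)} or {\rm(1)(v)} of Theorem~\ref{main} holds.
\end{lemma}

\begin{proof}
As $m$ divides $4n$, it is one of the bold degrees in Table~\ref{small}. We first show that $k=1$. For $m\ge28$ this holds because $\Aut(T)$ has no element of order $m/2$. For $m\le24$ the group $T_B$ is nonabelian simple, unless $(T,m)=(\M_{11},11)$. That exception would need $k=4$, but $T_B=\A_6.2$ has no subgroup of index $4$.

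So $\BB$ may be identified with $\Omega$, and $m=4n$. The socles $\M_{12}$ and $\M_{24}$ give (1)(iv) and (1)(v), since they are self-normalizing in $\Sy_{12}$ and $\Sy_{24}$. In each remaining case we show that $H$ cannot be semiregular.

\smallskip
\noindent\textbf{Case 1.} $T=\M_{11}$, or $m\in\{28,36,52,68\}$.

Here every involution of $G$ has a fixed point. For $\Symp_6(2)$, the permutation characters of degrees $28$ and $36$ take the values $16,4,8,4$ and $16,12,8,4$ on the four classes of involutions. This also covers $\PSp_4(3)$, because $\PSp_4(3).2=\SO_6^-(2)$ is a subgroup of $\Symp_6(2)$ in degree $36$. In the other cases $T$ has one class of involutions and $|T_\alpha|$ is even. Involutions outside $T$ occur only in $\PSL_2(7).2$, $\PSL_2(16).2$, $\PSL_3(3).2$ and $\PSU_3(3).2$, and in each group they form one class. This class meets the point stabilizer, which is $\D_{12}$, $\A_5\times\ZZ_2$, $3^{1+2}{:}\D_8$ or $3^{1+2}{:}8{:}2$, respectively, and splits over $T_\alpha$.

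\smallskip
\noindent\textbf{Case 2.} $m=40$ or $112$.

The action of $\PSp_4(3)$ on the points of $\PG(3,3)$ is excluded by Lemma~\ref{space}. Otherwise $\Omega$ is the set of singular points of an orthogonal space over $\FF_3$, with $G\le\SO_5(3)$ if $m=40$ and $G\le\PGL_6(3)$ if $m=112$. A linear involution in dimension $5$ or $6$ has an eigenspace of dimension at least $3$, and such a subspace contains a singular point. This settles $m=40$. For $m=112$, it shows that $-1$ is the only involution in the preimage of $H\cong\D_{56}$ in $\GL_6(3)$. A Sylow $2$-subgroup of this preimage is then semiregular on the $728$ nonzero vectors. But its order is $16$, which does not divide $728$.

\smallskip
\noindent\textbf{Case 3.} $m=56$, so that $T=\PSL_3(4)$ and $n=14$.

The involution $t=a^7$ centralizes an element of order $7$, so it is conjugate in $\Aut(T)$ to a field automorphism. The involutions in the coset $Tt$ form one class, and the point stabilizer in $T\langle t\rangle$ is $\Sy_6$, with $T_\alpha=\A_6$. Hence $t$ has a fixed point.

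\smallskip
\noindent\textbf{Case 4.} $m=120$, so that $n=30$.

For both socles, $G$ is a subgroup of $\Symp_8(2)$ acting on the quadratic forms of minus type with the given polarization. The element $g=a^6$ has order $5$, so its fixed space $W$ on $\FF_2^8$ is nondegenerate of dimension $0$ or $4$. If $W=0$, the centralizer of $g$ is $\mathrm{GU}_2(4)\cong\ZZ_5\times\A_5$, which has no element of order $30$. So $\dim W=4$. Having odd order, $g$ fixes one of the $16$ forms on $W^\perp$. Adding a form of suitable type on $W$ gives a form of minus type fixed by $g$.
\end{proof}

Lemmas~\ref{affine}--\ref{rest} cover all the cases of Theorem~\ref{orders}, so Theorem~\ref{main} is proved.

\end{document}
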